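# Yang–Mills theory in the Wilson renormalization group without non-invariant couplings

Claude

*Autonomous unpublished manuscript*

**Abstract**

A momentum cutoff breaks gauge invariance, and the Slavnov–Taylor identity is usually recovered by fine-tuning non-invariant couplings in the bare action. We show that in pure Yang–Mills theory all these couplings can be set to zero, to all orders of perturbation theory, for every compact simple gauge group and every gauge parameter $\xi>0$. It suffices to give the transverse gluon, the longitudinal gluon and the ghost suitable rational cutoff functions. These contain at most eight parameters, which depend on the bare couplings. We also compute the one-loop non-invariant couplings for arbitrary cutoff functions.

## 1 Introduction

In the Wilson renormalization group (RG) a field theory is defined by a local action at an ultraviolet scale $\Lambda_0$ and by propagators that are damped above this scale [1]. For a gauge theory the damping violates the Slavnov–Taylor (ST) identity. The identity can be restored as $\Lambda_0\to\infty$ by a fine-tuning of the relevant couplings [2, 3], and rigorous all-order versions of this statement are available [4]. The resulting bare action contains a gluon mass and several other non-invariant interactions.

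Bonini and Tricarico [5] computed these couplings at one loop for $SU(2)$ in the Feynman gauge, with one cutoff function for all fields. One-loop solutions for the Wilson action are discussed in [6]. Chankowski, Lewandowski and Meissner [7] treated a general gauge group with matter in the Landau gauge, using an exponential cutoff that also modifies the vertices, and related their scheme to minimal subtraction. Two-loop singularities with a cutoff have been studied in the background field method [8]. In these works the regulator is given and non-invariant terms are added to compensate for it. The opposite idea, of imposing conditions on the regulator, goes back to Pauli and Villars [9]. It has recently been developed for one-loop gauge theory by Padilla and Smith [10], who assign different regulators to loop integrals of different tensor rank.

Here we solve the fine-tuning problem to all orders by changing only the shape of the cutoff in the propagators. The bare action is then exactly the BRS action. There are two difficulties. First, the one-loop conditions have no solution if all fields share one cutoff function. Second, for groups other than $SU(2)$, new quartic gluon interactions can appear at two and three loops, and no one-loop effect can cancel them. We remove these by small deformations of the cutoff at a much lower scale, whose effect is amplified by leading logarithms.

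Section 2 defines the flow and states the result. Section 3 turns the ST identity into equations for the bare couplings. Section 4 solves them at one loop for arbitrary cutoff functions, and section 5 treats all higher orders. The one-loop graphs are evaluated in the appendix.

## 2 Renormalization group flow

We work in Euclidean space with a compact simple Lie algebra $\mathfrak g$. The BRS action is

$$
S_{BRS}(g,\xi)=\int d^4x\Big\{\tfrac14F_{\mu\nu}\!\cdot\! F_{\mu\nu}+\tfrac1{2\xi}(\partial_\mu A_\mu)^2+w_\mu\!\cdot\!(\partial_\mu c+g[A_\mu,c])-\tfrac g2\,v\!\cdot\![c,c]\Big\},
$$

where $u_\mu$ and $v$ are the BRS sources and $w_\mu=u_\mu+\partial_\mu\bar c$. We write $(T^a)_{bc}=-if^{abc}$, $T^aT^a=C_A$ and $\mathcal A_\mu=A^a_\mu T^a$. Bare parameters are denoted by $g_0,\xi_0$.

The regularized gluon and ghost propagators are

$$
G_{\mu\nu}(q)=\frac{f(x)P^\perp_{\mu\nu}+l(x)P^\parallel_{\mu\nu}}{q^2},\qquad G_c(q)=\frac{h(x)}{q^2},\qquad x=\frac{q^2}{\Lambda_0^2}.
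$$

We call the cutoff $\mathbf K=(f,l/\xi_0,h)$ *admissible* if its three components are real rational functions that have poles only on the negative axis, equal $1$ at $x=0$, and are $O(x^{-2})$ at infinity. Every loop integral is then ultraviolet convergent.

Let $G_{\Lambda\Lambda_0}$ be the difference between the propagators cut off at $\Lambda_0$ and at $\Lambda$. The interaction part $\Pi$ of the cutoff effective action obeys [11]

$$
\Lambda\partial_\Lambda\Pi=\tfrac12\,\mathrm{STr}\Big[(\Lambda\partial_\Lambda G_{\Lambda\Lambda_0})\,\Pi''\,(1+G_{\Lambda\Lambda_0}\Pi'')^{-1}\Big].
$$

At $\Lambda=\Lambda_0$ it equals the interaction part of the bare action, and at $\Lambda=0$ it gives the physical vertex functions.

The flow preserves $O(4)$, ghost number and all automorphisms of $\mathfrak g$. It also preserves the fact that $\Pi$ depends on $\bar c$ and $u$ only through $w$. The rescalings

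$$
A\to\alpha A,\qquad w\to\omega w,\qquad v\to\alpha\omega v,\qquad \xi\to\alpha^2\xi \tag{1}
$$

leave the form of the ST identity unchanged. We use them to normalize the transverse gluon and ghost kinetic terms, and we define $g_0$ by the $wAc$ vertex. The most general relevant action with the above symmetries is then

$$
\begin{aligned}
S_0=S_{BRS}(g_0,\xi_0)+\int d^4x\Big\{&\tfrac12\sigma_m\Lambda_0^2A_\mu^2+\tfrac12\sigma_L(\partial_\mu A_\mu)^2+\sigma_3\,g_0\,\partial_\mu A_\nu\!\cdot\![A_\mu,A_\nu]\\
&-\tfrac12\sigma_v\,g_0\,v\!\cdot\![c,c]+g_0^2\,U(A)\Big\}.
\end{aligned}\tag{2}
$$

Here $U$ belongs to the space $\mathcal V$ of invariant quartic polynomials in $A_\mu$. We collect the marginal non-invariant couplings in a vector $\sigma=(\sigma_L,\sigma_3,\sigma_v,U)$ and call the space of such vectors $\mathcal N$. For $SU(2)$, $\dim\mathcal V=2$, and $(\sigma_m,\sigma)$ corresponds to the six couplings of [5].

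**Theorem.** *Fix $\mathfrak g$ and $\xi>0$. There exist:*

- *a family of admissible cutoffs $\mathbf K_\theta$, affine in $4+\dim\mathcal V\le8$ real parameters $\theta$;*
- *a point $\theta_*$ at which the three cutoff functions are strictly positive;*
- *a formal power series $\theta(g_0^2,\xi_0-\xi)$ with constant term $\theta_*$;*

*with the following property. Take the bare action $S_{BRS}(g_0,\xi_0)$, so that $\sigma_m=0$ and $\sigma=0$, and the cutoff $\mathbf K_{\theta(g_0^2,\,\xi_0-\xi)}$. Renormalize $g_0$ and rescale the fields and $\xi_0$ as in (1). Then, at every order of perturbation theory and at non-exceptional momenta, the vertex functions converge as $\Lambda_0\to\infty$ to those of minimally subtracted Yang–Mills theory with gauge parameter $\xi$. In particular the limit satisfies the ST identity.*

## 3 ST identity and fine-tuning

With $\Gamma'=\Gamma-\int(\partial_\mu A_\mu)^2/2\xi$, the identity to be imposed is

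$$
\int d^4x\left(\frac{\delta\Gamma'}{\delta A_\mu}\cdot\frac{\delta\Gamma'}{\delta w_\mu}+\frac{\delta\Gamma'}{\delta c}\cdot\frac{\delta\Gamma'}{\delta v}\right)=0 .
$$

We impose it by comparison with dimensional regularization in $d=4-2\epsilon$, using two known results.

**(a) Minimal subtraction** [12]. Consider the massless theory of the form (2), renormalized in the $\overline{\rm MS}$ scheme, with couplings $\lambda=(g,\xi,\sigma)$. If $\sigma=0$ it satisfies the ST identity to all orders, and the condition $\sigma=0$ is preserved by the RG evolution.

**(b) Large-mass expansion** [13]. Let a dimensionally regularized Euclidean graph have heavy lines with masses of order $M$. Keep its other masses and its non-exceptional external momenta fixed. Its expansion for $M\to\infty$ is a sum over the subgraphs that contain all heavy lines and are one-particle irreducible in the light ones. Each such subgraph is Taylor expanded in its external momenta and light masses. Summed over graphs, the leading terms form a theory without heavy lines, with a local action of dimension at most four. If the masses of this theory stay fixed, the remainder is $O(M^{-2}\ln^kM)$ at each order.

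An admissible propagator is a combination of products of massless propagators and heavy ones with $M\sim\Lambda_0$, so (b) applies. The Taylor-expanded subgraphs add to $S_0$ a local functional with the same symmetries, which we call the *hard part*. We choose $\sigma_m$ so that the total mass term vanishes. Since the cutoff theory is finite at $d=4$, the poles of the hard part are the counterterms of the remaining massless theory. After a finite rescaling (1), that theory is the $\overline{\rm MS}$ theory with some couplings $\lambda$ at $\mu=\Lambda_0$.

This correspondence is the identity at tree level, so it can be inverted order by order:

$$
(g_0,\xi_0,\sigma_0)=M_{\mathbf K}(\lambda).
$$

By dimensional analysis $M_{\mathbf K}$ does not depend on $\Lambda_0$. By (a), the fine-tuning is solved by applying $M_{\mathbf K}$ to $\lambda=(g,\xi,0)$. Eliminating $g$ and $\xi$ in favour of the bare parameters gives

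$$
\sigma_m=\sum_{j\ge1}g_0^{2j}\,\sigma_m^{(j)}[\mathbf K],\qquad \sigma_0=\sum_{j\ge1}g_0^{2j}\,\sigma^{(j)}[\mathbf K]. \tag{3}
$$

Each graph is multilinear in the propagators. In an affine family $\mathbf K_\theta$, the coefficients in (3) are therefore polynomials in $\theta$ and $\xi_0$. To prove the theorem we must make both series vanish.

## 4 One-loop computations

### 4.1 The non-invariant couplings

Define $\kappa=g^2C_A/16\pi^2$ and

$$
Q(A)=\mathrm{tr}\,(2\mathcal A_\mu\mathcal A_\mu\mathcal A_\nu\mathcal A_\nu+\mathcal A_\mu\mathcal A_\nu\mathcal A_\mu\mathcal A_\nu).
$$

The colour tensor of $Q$ is totally symmetric. The one-loop hard part is $\kappa$ times the integral of

$$
\begin{aligned}
&\tfrac12z_m\Lambda_0^2A_\mu^2+\tfrac14z_A(\partial_\mu A_\nu-\partial_\nu A_\mu)^2+\tfrac12z_L(\partial_\mu A_\mu)^2+z_3\,g\,\partial_\mu A_\nu\!\cdot\![A_\mu,A_\nu]\\
&+\tfrac14z_4\,g^2[A_\mu,A_\nu]^2+z_Q\,g^2Q/C_A+z_c\,w_\mu\!\cdot\!\partial_\mu c+z_w\,g\,w_\mu\!\cdot\![A_\mu,c]-\tfrac12z_v\,g\,v\!\cdot\![c,c].
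\end{aligned}
$$

Six combinations cannot be absorbed by (1) and a change of $g$:

$$
\Delta_m=z_m,\qquad\Delta_L=z_L,\qquad\Delta_Q=z_Q,\qquad\Delta_v=z_v-z_w,
$$

$$
\Delta_3=z_3-z_A-z_w+z_c,\qquad\Delta_4=z_4-z_3-z_w+z_c .
$$

The one-loop bare couplings are thus

$$
(\sigma_m,\sigma_L,\sigma_3,\sigma_v)=-\kappa(\Delta_m,\Delta_L,\Delta_3,\Delta_v),\qquad
U=-\kappa\Big[\tfrac14(\Delta_3+\Delta_4)[A_\mu,A_\nu]^2+\Delta_Q\frac{Q}{C_A}\Big]. \tag{4}
$$

Write $\dot f=x\,df/dx$ and $\langle X\rangle=\int_0^\infty X\,dx/x$. The appendix gives

$$
\begin{aligned}
\Delta_m&=\tfrac14\big\langle x\,(9f+3l-6f^2-3fl+h^2)\big\rangle,\\[2pt]
\Delta_L&=\tfrac14\big\langle 6\dot f^2-\dot h^2+\dot f\dot l+2f\dot l+f^2-h^2\big\rangle+s\big(\tfrac16+\tfrac\xi2\big),\\[2pt]
\Delta_3&=\tfrac1{24}\big\langle-12\dot f^2+2\dot h^2-10\dot f\dot l-(14f+6f^2)\dot l-12l\dot h\\
&\qquad+5f^2+12f^3+2h^2-h^3-18fh\\
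&\qquad+l(27f^2-21f-9fh-3h^2+6h)\big\rangle-s\big(\tfrac{11}{36}+\tfrac{5\xi}6\big),\\[2pt]
\Delta_4&=\tfrac1{24}\big\langle-6(3f-f^2)\dot l-12l\dot h+13f^2+4f^3+h^3-18fh-2l^2(1-f)^2\\
&\qquad+l(31f^2-17f-8f^3-9fh-3h^2+6h)\big\rangle-s\big(\tfrac16+\tfrac\xi2\big),\\[2pt]
\Delta_v&=\tfrac38\big\langle lh(h-f)\big\rangle,\\[2pt]
\Delta_Q&=\tfrac1{96}\big\langle h^4-17f^2+40f^3-24f^4-2fl(1-f)(1-4f)-5l^2(1-f)^2\big\rangle-\tfrac s{36}.
\end{aligned}\tag{5}
$$

For an ultraviolet cutoff, which is the case of interest here, $s=1$. The value $s=-1$ describes an infrared cutoff, for which $(f,l,h)$ rises from $0$ to $(1,\xi,1)$. In that case the value at infinity is subtracted from the bracket in $\Delta_m$.

### 4.2 Checks and obstructions

Ref. [5] evaluates the relevant part of the effective action after the ultraviolet limit has been taken. This corresponds to $s=-1$, $\xi=1$, $C_A=2$ and $f=l=h=1-K$. Equation (5) then gives

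$$
2\Delta_m=2\langle xK(1-2K)\rangle,\qquad 2\Delta_L=3\langle\dot K^2\rangle-\tfrac56,
$$

$$
2\Delta_3=\tfrac{37}{36}-\tfrac16\langle13K(1-K)^2+10\dot K^2\rangle,\qquad\Delta_v=0,
$$

$$
2\Delta_4+8\Delta_Q=\tfrac{17}{36}+\tfrac16\langle K(1-K)^2(2-23K)\rangle,\qquad 24\Delta_Q=\tfrac23+3\langle K(1-K)^2(1-3K)\rangle .
$$

Up to an overall sign in each, these are the quantities $\sigma_1$, $\sigma_2$, $\sigma_3$, $\sigma_3-\sigma_4$, $\sigma_5-\sigma_3$ and $\sigma_6$ of [5], in units of $g^2/16\pi^2$. The term $12K^2$ in the integrand for $\sigma_6$ printed there should read $-12K^2$, as the exponential entry of its table 3 confirms.

As a second check, wherever $f=h=1$ the five marginal integrands in (5) are total derivatives for any $l(x)$. This is required, since changing $l$ alone is a change of gauge.

Now let $s=1$. Equation (5) shows that the usual cutoffs cannot work:

- If $0\le f\le1$ and $l\ge0$, then $\Delta_m>0$.
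- If $f=h=K$ and $l=\xi K$, then $\Delta_L=\frac{5+\xi}4\langle\dot K^2\rangle+\frac16+\frac\xi4>0$ for every real $K$.

A positive solution must therefore use different functions, and $f$ must exceed $1$ somewhere.

### 4.3 A cutoff for which the one-loop couplings vanish

We call a zero of a map $\mathbb R^m\to\mathbb R^m$ *regular* if the Jacobian is invertible there. A regular zero persists under a $C^1$-small change of the map. In particular it persists under a small change in the coefficients of a polynomial map of bounded degree.

**Lemma 1.** *There is an affine six-parameter family of admissible cutoffs in which the six functionals (5) have a regular zero. At this zero, each component of $(1+x)^2\mathbf K$ is bounded below by a positive constant.*

*Proof.* We first use smooth functions. Start from $f=h=l/\xi=K$, where $0<K\le1$, $K=1$ for $x\le1$, and $K=(1+x)^{-2}$ at large $x$. We make three kinds of deformation.

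(i) Add $\theta_1\chi_0$ to $f$, with $\chi_0\ge0$ a bump supported in $x>1$. Then $\Delta_m$ is quadratic in $\theta_1$, positive at $\theta_1=0$, and has a negative leading coefficient. It therefore has a simple positive root.

The other deformations have disjoint supports in $t=\ln x<-L$, with $L$ large. They change $\Delta_m$ by $O(e^{-L})$. Their contributions to the marginal functionals add up and do not depend on their positions.

(ii) Move $l$ to a constant value $l_0>0$ on an interval of $t$ of length $L$, and back again, keeping $f=h=1$. By section 4.2 this changes no marginal functional. Inside the interval add $(\eta/L)\chi(t/L)$ to $f$ or to $h$, where $\chi$ is a suitably translated bump with unit integral. As $L\to\infty$ only the terms linear in $\eta$ survive. The change of $(\frac83\Delta_v,24\Delta_4,96\Delta_Q)$ tends to $\eta$ times

$$
v_f(l_0)=(-l_0,\;20+12l_0,\;-10-6l_0)\qquad\text{or}\qquad v_h(l_0)=(l_0,\;-15-9l_0,\;4).
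$$

We use three such deformations, with vectors $v_f(\xi)$, $v_h(\xi)$ and $v_h(2\xi)$. Their determinant is $-\xi(70+78\xi)\neq0$.

(iii) On a further interval of fixed length add $L^{-1}(\rho_f,\rho_l,\rho_h)\,\chi_1(t)\sin Lt$ to $(f,l,h)$, where $\chi_1$ is a bump with $\int\chi_1^2\,dt=2$. As $L\to\infty$ only the terms quadratic in derivatives survive. Thus only $\Delta_L$ and $\Delta_3$ change, by

$$
\tfrac14(y_1+y_2)\quad\text{and}\quad-\tfrac1{12}(y_1+5y_2),\qquad y_1=6\rho_f^2-\rho_h^2,\quad y_2=\rho_f\rho_l .
$$

If $\rho_f$ is fixed large enough, any prescribed pair of changes is attained at a point $(\rho_l,\rho_h)$ with $\rho_h>0$, and the Jacobian is invertible there.

The six parameters are $\theta_1$, the three $\eta$'s, $\rho_l$ and $\rho_h$. In the limit $L\to\infty$ the equations are block triangular. We solve $\Delta_m=0$ with (i), then $\Delta_v=\Delta_4=\Delta_Q=0$ with (ii), and then $\Delta_L=\Delta_3=0$ with (iii). This zero is regular, so it persists at large finite $L$. The functions are positive there, since the amplitudes in (ii) and (iii) are $O(1/L)$.

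Finally, write each component of $\mathbf K$ as $y^2P(y)$ with $y=1/(1+x)$. The function $P$ is smooth on $[0,1]$ and affine in the parameters, with $P(1)=1$. The functionals (5) are continuous in the $C^1$ norm of $P$. Approximate the finitely many coefficient functions of $P$ in this norm by polynomials with the same values at $y=1$. This gives an admissible family, and it preserves both the regular zero and the positivity of $P$. ∎

## 5 Higher loops

For $SU(2)$, Lemma 1 controls all the couplings in (2), and one can go directly to section 5.4. For the other groups we must first deal with the quartic interactions that are absent from (4).

### 5.1 Colour structures

Any $U\in\mathcal V$ can be written as $U(A)=(A_\mu\otimes A_\mu,\,U\,A_\nu\otimes A_\nu)$, with $U$ a symmetric invariant operator on $S^2\mathfrak g$. Let $\mathsf C=T^e\otimes T^e$.

Under the automorphism group of $\mathfrak g$, the space $S^2\mathfrak g$ splits into at most four irreducible components [14]. The table lists the eigenvalues of $\mathsf C$ on them, with $C_A$ normalized to twice the dual Coxeter number.

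| $\mathfrak g$ | eigenvalues of $\mathsf C$ | $\dim\mathcal V$ |
|---|---|---|
| $su(2)$ | $-4,\ 2$ | 2 |
| $su(3)$, $so(8)$, exceptional | $-C_A,\ 2,\ -2-C_A/6$ | 3 |
| $su(N)$, $N\ge4$ | $-2N,\ 2,\ -2,\ -N$ | 4 |
| $so(N)$, $N\ge5$, $N\neq8$ | $4-2N,\ 2,\ -4,\ 4-N$ | 4 |
| $sp(2N)$, $N\ge3$ | $-2N-2,\ 2,\ -1,\ -N-2$ | 4 |

In each row the eigenvalues are distinct and non-zero. By Schur's lemma, $\mathsf C,\dots,\mathsf C^{\dim\mathcal V}$ is therefore a basis of $\mathcal V$. Define

$$
\mathcal V_j=\mathrm{span}(\mathsf C,\dots,\mathsf C^{j+1}),\qquad\mathcal N_j=\{\sigma\in\mathcal N:\ U\in\mathcal V_j\}.
$$

Then $\mathcal N_3=\mathcal N$. Since $[A_\mu,A_\nu]^2=-\mathsf C$ and $Q=3\mathsf C^2+\frac12C_A\mathsf C$, the one-loop couplings (4) lie in $\mathcal N_1$.

For $a\in\mathfrak g$ let $X=a^eT^e$, and let $\bar U(a)=(a\otimes a,\,U\,a\otimes a)$. This is the value of $U$ on $A_\mu=\delta_{\mu1}a$, and it determines the totally symmetric part of the colour tensor.

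**Lemma 2.** *For $U\in\mathcal V_2$, $\bar U$ is a multiple of $\mathrm{tr}X^4$. Every two-loop colour factor gives an element of $\mathcal V_2$. In particular $\sigma^{(2)}\in\mathcal N_2$.*

*Proof.* We have $\overline{\mathsf C}=0$, $\overline{\mathsf C^2}=\mathrm{tr}X^4$ and $\overline{\mathsf C^3}=-\mathrm{tr}(T^eX^2T^eX^2)$. In a basis in which $X$ has eigenvalues $\alpha_i$, the last trace is $\sum|f_{ijk}|^2\alpha_i^2\alpha_j^2$. Only triples with $\alpha_i+\alpha_j+\alpha_k=0$ contribute, and for these

$$
\alpha_i^2\alpha_j^2+\alpha_j^2\alpha_k^2+\alpha_k^2\alpha_i^2=\tfrac12(\alpha_i^4+\alpha_j^4+\alpha_k^4).
$$

Hence $\overline{\mathsf C^3}=-\frac12C_A\,\mathrm{tr}X^4$, which proves the first statement.

By the Jacobi identity, a two-loop colour factor reduces to theta graphs whose four legs are attached directly to two of the three edges. If one of these two edges carries at most one leg, the graph is a multiple of a one-loop factor. Otherwise it is the ladder $\mathsf C^3$ in one of the three channels.

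On antisymmetric tensors, $\mathsf C$ is a multiple of the projector on the adjoint representation, so that part of the ladder is a tree factor. The symmetric part in the direct channel is $\mathsf C^3\in\mathcal V_2$. In the two crossed channels it contributes to $U$ only through their sum. The sum over all three channels is totally symmetric, and hence a multiple of $Q$ by the first statement. The crossed channels therefore also give an element of $\mathcal V_2$. ∎

It follows that the quantities

$$
F_1=(\sigma_m^{(1)},\sigma^{(1)}),\qquad F_j=\sigma^{(j)}\bmod\mathcal N_{j-1}\quad(j=2,3)
$$

are the leading contributions to the successive layers of couplings. The space $\mathcal N_j/\mathcal N_{j-1}$ in which $F_j$ takes its values is one-dimensional if $\dim\mathcal V>j$, and zero otherwise.

### 5.2 Mixing of the quartic couplings

Near $\sigma=0$ the $\overline{\rm MS}$ evolution has the form

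$$
\frac{d\sigma}{d\ln\mu^2}=g^2\gamma(\xi)\,\sigma+O(g^2\sigma^2,\,g^4\sigma). \tag{6}
$$

By Lemma 2, $\gamma\mathcal N_1\subset\mathcal N_2$ for every $\xi$. The couplings $\sigma_L,\sigma_3,\sigma_v$ and $U=\mathsf C$ have tree colour factors, so $\gamma$ maps them into $\mathcal N_1$.

For a general $U$, the quartic divergence linear in $U$ comes from $\frac12g^2\,\mathrm{Tr}(G^{(2)}U'')$. Here $G^{(2)}$ is the term of order $A^2$ in the gluon propagator in a constant background, given in (A.3). Up to multiples of $U$ and elements of $\mathcal N_1$, $\gamma U$ is therefore a fixed non-zero multiple of

$$
\hat\gamma U=\tfrac18\big[(1+\xi)\mathcal A_\rho\mathcal A_\rho\,\delta_{\mu\nu}+(\xi-5)\mathcal A_\mu\mathcal A_\nu+(\xi+7)\mathcal A_\nu\mathcal A_\mu\big]^{bc}\frac{\partial^2U}{\partial A^b_\mu\,\partial A^c_\nu}. \tag{7}
$$

**Lemma 3.** *Let $r\in\mathcal N_1$ have a non-zero component along $Q$. For $j=2,3$, the vector $\gamma^{j-1}r$ spans $\mathcal N_j/\mathcal N_{j-1}$.*

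*Proof.* We have $(\mathcal A_\mu\mathcal A_\nu)^{bc}=-(T^eA_\mu)^b(T^eA_\nu)^c$. Applying global invariance twice to $U$ therefore gives

$$
(\mathcal A_\mu\mathcal A_\nu)^{bc}\,\partial_\mu^b\partial_\nu^cU=4C_AU .
$$

The structure $\mathcal A_\nu\mathcal A_\mu$ in (7) gives the same result in two cases: when the colour tensor of $U$ is totally symmetric, and when (7) is evaluated on $A_\mu=\delta_{\mu1}a$. In both cases only the first term of (7) can produce a new structure.

For $U=Q$ we have $\partial^b_\mu\partial^c_\mu Q=24\,(Q\,A_\nu\otimes A_\nu)^{bc}$. Hence

$$
\hat\gamma Q\equiv-3(1+\xi)\,\mathsf CQ\quad\bmod Q .
$$

Since $\mathsf CQ\equiv3\mathsf C^3\bmod\mathcal V_1$, this proves the case $j=2$.

Now evaluate (7) on $A_\mu=\delta_{\mu1}a$ for a general $U$. In the first term the direction $\mu=1$ gives a multiple of $\bar U$. For each of the other three directions the second derivative of $U$ is $4(U\,a\otimes a)^{bc}$. Thus

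$$
\overline{\hat\gamma U}\equiv-\tfrac32(1+\xi)\,\overline{\mathsf CU}\quad\bmod\bar U .
$$

Take $U=\mathsf CQ$ and $\dim\mathcal V=4$. If $\hat\gamma U$ were in $\mathcal V_2$, Lemma 2 would make $\overline{\mathsf C^4}$ a multiple of $\mathrm{tr}X^4$. The same would then hold for $\bar U'$ for every $U'\in\mathcal V$. This is impossible, because the algebras in the last three rows of the table have two independent quartic invariants, $\mathrm{tr}\,a^4$ and $(\mathrm{tr}\,a^2)^2$ in the defining representation. This proves the case $j=3$. ∎

### 5.3 Cancellation of the new structures

**Lemma 4.** *Let $j=2$ or $3$, with $\dim\mathcal V>j$. Suppose that $(F_1,\dots,F_{j-1})$ has a regular zero in an affine admissible family, with the positivity stated in Lemma 1. Then $(F_1,\dots,F_j)$ has such a zero in a family with one more parameter.*

*Proof.* Define $\mathbf K_\tau$ by replacing the ghost function with

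$$
h(x)+\delta\,\varphi(e^\tau x),\qquad\varphi(x)=\frac{x}{(1+x)^3}.
$$

This cutoff is admissible. It has two scales, $\Lambda_0^2$ and $\mu_1^2=e^{-\tau}\Lambda_0^2$. For large $\tau$ we apply (b) first to $\Lambda_0$ and then to $\mu_1$.

In subgraphs whose momenta are of order $\Lambda_0$, the deformation is suppressed by powers of $e^{-\tau}$. The first step therefore gives the map $M_{\mathbf K}$. It leaves an $\overline{\rm MS}$ theory with ghost propagator $[1+\delta\varphi(q^2/\mu_1^2)]/q^2$.

The mass term of this intermediate theory is fixed by requiring that no mass remain below $\mu_1$. It is of order $\mu_1^2$, so it changes $\sigma_m$ only by terms of order $e^{-\tau}$, up to powers of $\tau$. Neither this mass nor $\varphi$ affects the $\overline{\rm MS}$ evolution of the marginal couplings.

The second step gives a $\tau$-independent map $B_\delta$ from the couplings below $\mu_1$ to those above it. Let $R_\tau$ be the $\overline{\rm MS}$ evolution from $\mu_1$ to $\Lambda_0$. At each order we obtain

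$$
M_{\mathbf K_\tau}=M_{\mathbf K}\circ R_\tau\circ B_\delta\circ R_\tau^{-1}+O(e^{-\tau}\tau^k). \tag{8}
$$

Apply (8) to a point with $\sigma=0$. The map $R_\tau^{-1}$ preserves this condition. The map $B_\delta$ is the identity at tree level and at $\delta=0$, so it produces

$$
\sigma=\delta\,g^2r+O(\delta^2g^2,\,\delta g^4),\qquad r\in\mathcal N_1 .
$$

The vector $r$ is obtained from (4) by linearizing (5) about $(f,l,h)=(1,\xi,1)$. Its component along $Q$ is proportional to $\langle\varphi\rangle=\frac12$, and so does not vanish.

Next we integrate (6) by iteration. Every factor of $\tau$ comes with at least one factor of $g^2$. After $R_\tau$, the coefficient of $g^{2i}$ in $\sigma$, for $i\le3$, is therefore

$$
\delta\,\tau^{i-1}\Big[\frac{\gamma^{i-1}r}{(i-1)!}+n_i\Big]+O(\delta\,\tau^{i-2})+O(\delta^2\tau^{i-1}). \tag{9}
$$

Here $n_1=0$, and for $i>1$ the vector $n_i$ accounts for the running of $g$ and $\xi$. It contains at most $i-2$ factors of $\gamma$ or of its $\xi$-derivatives, so $n_i\in\mathcal N_{i-1}$.

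Now set $\delta=\eta\,\tau^{1-j}$ and let $\tau\to\infty$. All terms (9) with $i<j$ tend to zero. So do the shifts of $g$ and $\xi$ through $j-1$ loops, which obey the same bounds. Applying $M_{\mathbf K}$, we find

$$
F_i[\mathbf K_\tau]\to F_i[\mathbf K]\quad(i<j),\qquad F_j[\mathbf K_\tau]\to F_j[\mathbf K]+\eta\,\frac{\gamma^{j-1}r}{(j-1)!}.
$$

These are polynomials of bounded degree in $(\theta,\eta)$, and they converge coefficient by coefficient. By Lemma 3 the limiting triangular system has a regular zero. This zero persists for large finite $\tau$. Positivity is preserved, because $\delta\to0$ and $\varphi(e^\tau x)\le(1+x)^{-2}$. ∎

### 5.4 Proof of the theorem

Lemma 1, followed by at most two applications of Lemma 4, gives a family with $4+\dim\mathcal V$ parameters. In this family $(F_1,F_2,F_3)$ has a regular zero $\theta_*$ at $\xi_0=\xi$.

Choose a decomposition $\mathcal N=W_1\oplus W_2\oplus W_3$ with $W_1=\mathcal N_1$ and $W_1\oplus W_2=\mathcal N_2$, and let $\pi_j$ be the projections. Since $\sigma^{(i)}\in\mathcal N_i$, the series $\pi_j\sigma_0$ in (3) starts at order $g_0^{2j}$ for every $\theta$ and $\xi_0$. Hence

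$$
\mathcal F(\theta,\xi_0,g_0^2)=\big(g_0^{-2}\sigma_m,\ g_0^{-2}\pi_1\sigma_0,\ g_0^{-4}\pi_2\sigma_0,\ g_0^{-6}\pi_3\sigma_0\big)
$$

is a formal power series in $g_0^2$ with polynomial coefficients. At $g_0=0$ it reduces to $(F_1,F_2,F_3)$.

By the formal implicit function theorem, $\mathcal F=0$ has a unique solution $\theta(g_0^2,\xi_0-\xi)$ with constant term $\theta_*$. Each new coefficient is found by inverting the same Jacobian. For this cutoff both series in (3) vanish identically, so the fine-tuned bare action is $S_{BRS}(g_0,\xi_0)$.

It remains to remove the cutoff. For each fixed $\theta$, section 3 gives $g_0$, $\xi_0$ and the rescalings (1) as power series in the renormalized coupling $g(\mu)$. Their coefficients are polynomials in $\theta$ and $\ln(\Lambda_0/\mu)$. With these choices and with the couplings (3), the vertex functions differ from the $\overline{\rm MS}$ ones at each order by a polynomial in $\theta$ whose coefficients are $O(\Lambda_0^{-2}\ln^k\Lambda_0)$.

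Since $g_0^2=g^2+O(g^4)$ and $\xi_0=\xi+O(g^2)$, these relations can be solved order by order together with $\theta=\theta(g_0^2,\xi_0-\xi)$. The substitution adds only finitely many powers of $\ln\Lambda_0$ at each order. The differences therefore still tend to zero, and the limit satisfies the ST identity by (a). ∎

## 6 Conclusions

Pure Yang–Mills theory can be regularized in four dimensions by modifying its propagators alone, with no gluon mass counterterm and no other non-invariant coupling at any order. The required cutoff has six parameters for $SU(2)$, seven for $SU(3)$, and never more than eight. Equation (5) also extends the one-loop solution of [5] to any simple group, any covariant gauge and independent cutoff functions.

The conditions of the fine-tuning are still present, but they are now met by the shape of the cutoff. The result is perturbative. The series $\theta(g_0^2,\xi_0-\xi)$ is defined by a recursion, and we have not evaluated its coefficients. At one loop the fixed cutoff of Lemma 1 suffices. We have not shown that a cutoff independent of the coupling can work to all orders, and we have not treated matter fields or extended the theorem to the Landau gauge.

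## Appendix A

Let $a_\mu=g\mathcal A_\mu$ be a background field and $\pi_\mu=k_\mu+a_\mu$. Apart from the gauge fixing, the gluon fluctuation operator is $\pi^2\delta_{\mu\nu}-2\pi_\nu\pi_\mu+\pi_\mu\pi_\nu$. Call its $a$-dependent part $V$. The ghost operator is $k\cdot\pi$, so

$$
\Gamma^{(1)}=\tfrac12\mathrm{Tr}\ln(1+GV)-\mathrm{Tr}\ln(1+G_c\,k\!\cdot\!a).
$$

We put $n=q/|q|$ and $D=d(d+2)$. Angular averages replace $n_\mu n_\nu$ by $\delta_{\mu\nu}/d$, and $n_\mu n_\nu n_\rho n_\sigma$ by the sum of the three products of $\delta$'s divided by $D$. Each marginal coefficient $z$ has the form $\langle x^{-\epsilon}\zeta\rangle$, and we list the densities $\zeta$. Integration by parts replaces $\dot X$ by $\epsilon X$.

### A.1 $AA$ and $AAAA$ vertices at zero momentum

Take $a$ constant and $q^2=1$. Let $b=n\cdot a$, and let $i,j,k$ label the directions transverse to $n$. The blocks of $V$ are

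$$
V_{ij}=2b\,\delta_{ij}+a^2\delta_{ij}-2a_ja_i+a_ia_j,\qquad V_{nn}=a_ia_i,
$$

$$
V_{in}=-a_i+a_ib-2ba_i,\qquad V_{nj}=-a_j+ba_j-2a_jb .
$$

Eliminating the longitudinal block gives

$$
\mathrm{Tr}\ln(1+GV)=\mathrm{tr}\ln(1+l\,a_ia_i)+\mathrm{Tr}\ln\big(1+f[2b+W+lY+Z+\dots]\big),
$$

where

$$
\begin{aligned}
W_{ij}&=a^2\delta_{ij}-2a_ja_i+(1-l)a_ia_j,\\
Y_{ij}&=a_i(ba_j-2a_jb)+(a_ib-2ba_i)a_j,\\
Z_{ij}&=l^2a_ia_ka_ka_j-l(a_ib-2ba_i)(ba_j-2a_jb).
\end{aligned}
$$

At second order the integrand of $2\Gamma^{(1)}$ is

$$
l\,\mathrm{tr}\,a_ia_i+f\,\mathrm{Tr}W+[h^2-2(d-1)f^2]\,\mathrm{tr}\,b^2 .
$$

Its angular average at $d=4$ gives $\Delta_m$.

For the fourth order define

$$
t_1=\mathrm{tr}\,a_ia_ia_ja_j,\quad t_2=\mathrm{tr}\,a_ia_ja_ia_j,\quad t_3=\mathrm{tr}\,b^2a_ia_i,\quad t_4=\mathrm{tr}\,ba_iba_i,\quad t_5=\mathrm{tr}\,b^4 .
$$

The integrand of $2\Gamma^{(1)}$ is

$$
-\tfrac12l^2t_1+f\,\mathrm{Tr}Z-\tfrac12f^2\,\mathrm{Tr}(W^2+4l\,bY)+4f^3\,\mathrm{Tr}\,b^2W+\big[\tfrac12h^4-4(d-1)f^4\big]t_5,
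$$

with

$$
\begin{aligned}
\mathrm{Tr}Z&=l^2t_1-l(5t_3-4t_4),\qquad\mathrm{Tr}\,bY=2t_4-4t_3,\\
\mathrm{Tr}\,b^2W&=(d-2-l)t_3+(d-1)t_5,\\
\mathrm{Tr}W^2&=(d+2-4l+l^2)t_1-4(1-l)t_2+2(d-2-l)t_3+(d-1)t_5 .
\end{aligned}
$$

Let $\Phi=\frac12C_A[A_\mu,A_\nu]^2$. In units of $g^4$, the angular averages are

$$
(t_1,\dots,t_5)\to\frac{Q}{3D}\,(d^2-1,\;d^2-1,\;d-1,\;d-1,\;3)+\frac{\Phi}{3d}\,(d-2,\;4-2d,\;1,\;-2,\;0).
$$

Therefore

$$
\zeta_4=\frac1{3d}\Big\{(d-2)\big[4f^3+6f^2l-\tfrac{d+12}2f^2-\tfrac12l^2(1-f)^2\big]-fl(1-f)(13-4f)\Big\}, \tag{A.1}
$$

$$
\begin{aligned}
\zeta_Q=\frac{h^4}{4D}+\frac{d-1}{6D}\Big\{&-\tfrac{d+1}2\big[l^2(1-f)^2+(d-2)f^2\big]-fl(1-f)(1-4f)\\
&-(d-\tfrac12)f^2+4(d+1)f^3-12f^4\Big\}.
\end{aligned}\tag{A.2}
$$

For section 5.2 set $f=1$ and $l=\xi$. The part of order $a^2$ of $-GVG+GVGVG$ has the blocks

$$
G^{(2)}_{ij}=(4b^2-a^2)\delta_{ij}+2a_ja_i+(\xi-1)a_ia_j,
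$$

$$
G^{(2)}_{in}=-\xi a_ib,\qquad G^{(2)}_{nj}=-\xi ba_j,\qquad G^{(2)}_{nn}=0 .
$$

At $d=4$ its angular average is

$$
G^{(2)}_{\mu\nu}\to\tfrac18\big[(1+\xi)a^2\delta_{\mu\nu}+(\xi-5)a_\mu a_\nu+(\xi+7)a_\nu a_\mu\big]. \tag{A.3}
$$

### A.2 $AA$ vertex at order $p^2$

Take a background wave with momentum $p=k'-k$ and unit polarization $e$. Put $q=(k+k')/2$ and $(p\wedge e)_{\mu\nu}=p_\mu e_\nu-p_\nu e_\mu$. The three-gluon vertex is

$$
V_{\mu\nu}=2q\!\cdot\!e\,\delta_{\mu\nu}-q_\mu e_\nu-e_\mu q_\nu+\tfrac32(p\wedge e)_{\mu\nu}.
$$

With $H(k)=k^2P^\perp(k)$ it satisfies

$$
P^\perp(k')VP^\perp(k)=P^\perp(k')\,[2q\!\cdot\!e+2p\wedge e]\,P^\perp(k),
$$

$$
Vk=[H(p)-H(k')]e,\qquad V^Tk'=[H(p)-H(k)]e .
$$

The coefficients $z_A$ (for $e\perp p$) and $z_L$ (for $e\parallel p$) are twice the $p^2$ coefficient of the integral of

$$
-\tfrac14\mathrm{Tr}[G(k')VG(k)V^T]+\tfrac12(k\!\cdot\!e)(k'\!\cdot\!e)\,G_c(k)G_c(k'). \tag{A.4}
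$$

For two transverse lines and $e\perp p$, the trace of projectors and vertices through order $p^2$ is

$$
4(q\!\cdot\!e)^2\Big[d-1-\frac{p^2-(n\!\cdot\!p)^2}{q^2}\Big]+8\big[p^2-(n\!\cdot\!p)^2\big].
$$

For $e\parallel p$ the last term is absent. After integration by parts, the $p^2$ term of $(q\cdot e)^2f(k^2)f(k'^2)/k^2k'^2$ has density $-2(\dot f-f)^2/D$ for $e\perp p$, and $f^2/4-6(\dot f-f)^2/D$ for $e\parallel p$. The same formulas with $h$ in place of $f$ give the ghost loop.

For $e\perp p$, each of the two terms with one longitudinal line equals

$$
\frac{f(k'^2)\,l(k^2)}{k'^2\,k^4}\,(k'^2-p^2)^2\Big[1-\frac{(k'\!\cdot\!e)^2}{k'^2}\Big].
$$

For $e\parallel p$ the factor $(k'^2-p^2)^2$ is replaced by $k'^4$. We expand these terms at fixed $k'$. Two longitudinal lines contribute only at order $p^4$. With $\hat l=\ddot l-5\dot l+6l$, the result is

$$
\begin{aligned}
\zeta_A={}&\frac{4(d-1)(\dot f-f)^2-2(\dot h-h)^2}{D}-f^2\Big[\frac{4(d-1)}d-\frac{2(d+1)}D\Big]\\
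&-f\Big[\frac{d-1}d(\dot l-4l)+\frac{2(d+1)}D\,\hat l\Big],
\end{aligned}\tag{A.5}
$$

$$
\zeta_L=(d-1)\Big\{\frac{12(\dot f-f)^2+2f^2}{D}-\frac{f^2}2-f\Big[\frac{\dot l-2l}d+\frac{2\hat l}D\Big]\Big\}-\frac{6(\dot h-h)^2}D . \tag{A.6}
$$

### A.3 $AAA$ vertex

Take $e\perp p$, and add a constant abelian background under which the wave has charge $\beta_\mu$, with $\beta\cdot e=0$. At tree level this replaces $p$ by $p+\beta$. Hence $z_3$ is the coefficient of $p\cdot\beta$ in (A.4).

The symmetrized trace of three adjoint generators vanishes. To first order in $\beta$ we may therefore give the two lines the charges $\pm\beta/2$. The vertex $V$ changes by $\frac32\beta\wedge e$. With $\beta^\perp=P^\perp(q)\beta$, the propagators of a line with charge $\beta/2$ change by

$$
\delta G=\frac{-2f^2\,(q\!\cdot\!\beta)P^\perp+fl\,(\beta^\perp q+q\beta^\perp)}{2q^4},\qquad\delta G_c=-\frac{h^2\,q\!\cdot\!\beta}{2q^4}. \tag{A.7}
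$$

The two lines contribute equally. We insert (A.7) on one of them and route $p$ through the other. With $\Sigma=(n\cdot p)(n\cdot\beta)$ and $E=(n\cdot e)^2$, the terms of order $p\beta$ in $q^4\,\mathrm{Tr}[GVGV^T]$ are as follows.

| origin of $\beta$ | contribution |
|---|---|
| vertex, two transverse lines | $6f^2[(2-E)\,p\cdot\beta-2\Sigma]$ |
| vertex, one longitudinal line | $-6f[2(\dot l-2l)\Sigma+l(1-E)\,p\cdot\beta]$ |
| first term of $\delta G$ | $4f^2\Sigma\,[4(d-1)E(\dot f-f)+(1-E)(\dot l-2l)]$ |
| second term of $\delta G$ | $-4fl\,[(2\dot f-f)\Sigma E+f(p\cdot\beta-\Sigma)]$ |

The ghost term of (A.4) gives $h^2(\dot h-h)\Sigma E/q^4$. Averaging and integrating by parts, we find

$$
\zeta_3=-\Big(3-\frac9{2d}\Big)f^2+\frac{2(d-1)}{3d}f^3-\frac{h^3}{6d}+\frac{3(d-5)}{2d}fl+\frac{2d+1}{2d}f^2l+\frac{(3f-f^2)\,\dot l}{d}. \tag{A.8}
$$

### A.4 $wc$, $wAc$ and $vcc$ vertices

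For a ghost with momentum $p$ and charge $\beta$, the tree vertex $(p+\beta)_\mu$ receives the correction

$$
-g^2C_A\int_kG_{\mu\nu}(p-k)\,k_\nu\,G_c(k),
$$

where each line has charge $\beta/2$. Expanding in $p$, and in $\beta$ by means of (A.7), gives $\zeta_c$ and $\zeta_w$.

The $vcc$ vertex is given by a single triangle graph. At zero momentum its integrand is $k_\mu G_{\mu\nu}k_\nu G_c^2$, with colour factor $C_A/2$. Thus

$$
\zeta_c=-\frac{(d-1)fh+l(2\dot h-h)}d,\qquad\zeta_w=\frac{lh\,[(d-1)f+h]}{2d},\qquad\zeta_v=\frac{lh^2}2 . \tag{A.9}
$$

### A.5 The limit $d\to4$

At $(f,l,h)=(1,\xi,1)$ and $d=4$ the densities reduce to the standard one-loop coefficients

$$
\zeta_A=-\tfrac{13}6+\tfrac\xi2,\quad\zeta_3=-\tfrac{17}{12}+\tfrac{3\xi}4,\quad\zeta_4=-\tfrac23+\xi,\quad\zeta_c=\tfrac{\xi-3}4,\quad\zeta_w=\zeta_v=\tfrac\xi2,
$$

with $\zeta_L=\zeta_Q=0$. The densities of $\Delta_L,\Delta_3,\Delta_4,\Delta_v,\Delta_Q$ therefore vanish there. Their derivatives with respect to $d$ are, in the same order,

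$$
-\tfrac{13}{24}+\tfrac\xi4,\qquad\tfrac1{18}-\tfrac{5\xi}{12},\qquad-\tfrac1{12}-\tfrac\xi4,\qquad0,\qquad-\tfrac1{72}.
$$

The end of the integration range at which $(f,l,h)\to(1,\xi,1)$ produces the pole $-s/\epsilon$. Each functional thus equals its four-dimensional integral plus $2s$ times the corresponding derivative.

Finally, $\langle f\ddot l\rangle=-\langle\dot f\dot l\rangle$ and $\langle f\dot f\rangle=\langle h\dot h\rangle=-s/2$. The last two identities add $5s/4$ to $\Delta_L$ and $-5s/12$ to $\Delta_3$. Combining (A.1), (A.2), (A.5), (A.6), (A.8) and (A.9) gives (5).
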